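# Hexagonal optimality for Gaussian and Riesz polarization beyond lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bétermin, Faulhuber and Steinerberger proved that the hexagonal lattice maximizes $\min_z\sum_\gamma e^{-\pi\alpha|z-\gamma|^2}$ among planar lattices of density one. We prove that it is optimal among *all* configurations of density one when $\alpha\ge10$. The same holds for the Riesz kernels $r^{-s}$ with $s\ge40$, which proves a conjecture of Borodachov, Hardin, Reznikov and Saff in that range. For every $\alpha>0$, we extend the lattice theorem to configurations whose rows are shifted independently. Finally, we show that in no dimension is a periodic configuration optimal for all completely monotone kernels.

## 1. Introduction

A *configuration* is a locally finite set $\Gamma\subset\mathbb R^d$. Its upper density is $\limsup_{r\to\infty}\#(\Gamma\cap B_r)/|B_r|$. It is *periodic* if it is a finite union of translates of a full-rank lattice. For a kernel $f\ge0$, the potential and the *polarization* of $\Gamma$ are
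$$U_f(\Gamma,z)=\sum_{\gamma\in\Gamma}f(|z-\gamma|),\qquad P_f(\Gamma)=\inf_z U_f(\Gamma,z).$$

Let $\Lambda$ be the hexagonal lattice of density one, and let $g_\alpha(r)=e^{-\pi\alpha r^2}$. A *Gaussian mixture* is a kernel $f=\int_{(0,\infty)}g_\alpha\,d\mu(\alpha)$, with $\mu$ a nonzero positive measure, that is finite for $r>0$ and satisfies $\int_1^\infty f(r)\,r\,dr<\infty$. These are the nonzero completely monotone functions of squared distance that are integrable at infinity. They include $r^{-s}$ for $s>2$.

### Previous results

Baernstein [1] proved that, for every $\alpha>0$, the function $U_{g_\alpha}(\Lambda,\cdot)$ is minimized at the deep holes of $\Lambda$. The same therefore holds for every Gaussian mixture.

Bétermin, Faulhuber and Steinerberger [2] proved that $\Lambda$ uniquely maximizes $P_f$ among *lattices* of density one, for every Gaussian mixture $f$. In Section 6 we use the following case of [2, Theorem 2.1]. For $\alpha>0$, $y\ge\sqrt3/2$ and $b=\frac12-\frac1{8y^2}$,
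$$V_\alpha(y):=\sum_{k,l\in\mathbb Z}e^{-\pi\alpha\left[y(l+b)^2+\frac1y\left(k+\frac{l+1}2\right)^2\right]}\le P_{g_\alpha}(\Lambda),\tag{1}$$
with equality only for $y=\sqrt3/2$.

To my knowledge, the only planar extension beyond lattices is due to Faulhuber [4], who showed that $\Lambda$ beats the honeycomb. He also records the existence of universal polarization maximizers as open. On the line, equal spacing is optimal for a Gaussian among 1-periodic configurations with sufficiently many points [5].

Borodachov, Hardin, Reznikov and Saff [3] proved that the limit
$$\sigma_{s,2}=\lim_{N\to\infty}N^{-s/2}\max_{x_1,\dots,x_N\in[0,1]^2}\ \min_{z\in[0,1]^2}\sum_j|z-x_j|^{-s}$$
exists for $s>2$. They showed that it governs polarization asymptotics on smooth surfaces, and conjectured that it equals the hexagonal value. The one-dimensional constant is known [6], but I know of no $s>2$ for which $\sigma_{s,2}$ had been determined.

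The recent proof that $\Lambda$ is universally optimal for *energy* [9] bounds pair sums from below. It does not provide the upper bounds on $P_f$ needed here, and we do not use it.

### New results

**Theorem 1.** *Let $f=g_\alpha$ with $\alpha\ge10$, or $f(r)=r^{-s}$ with $s\ge40$. Every configuration $\Gamma\subset\mathbb R^2$ of upper density at most one satisfies*
$$P_f(\Gamma)\le P_f(\Lambda).$$
*For periodic $\Gamma$, equality holds if and only if $\Gamma$ is congruent to $\Lambda$.*

No separation or closeness to a lattice is assumed.

**Corollary 2.** *The conjecture of [3] holds for $s\ge40$:*
$$\sigma_{s,2}=\frac{3^{s/2}-1}{2}\sum_{\lambda\in\Lambda\setminus\{0\}}|\lambda|^{-s}.$$

A *stacking* is a configuration congruent to
$$y^{-1/2}\{(k+x_l,\ ly):k,l\in\mathbb Z\},\qquad y\ge\sqrt3/2,$$
where $(x_l)$ is an arbitrary real sequence. Every lattice of density one is a stacking with $x_l=lx$, as one sees from a reduced basis. Hence the next theorem contains the main theorem of [2].

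**Theorem 3.** *For every Gaussian mixture $f$, in particular for every $g_\alpha$ with $\alpha>0$, every stacking satisfies $P_f(\Gamma)\le P_f(\Lambda)$. For periodic stackings, equality holds if and only if $\Gamma$ is congruent to $\Lambda$.*

One cannot allow both the configurations of Theorem 1 and the kernels of Theorem 3.

**Theorem 4.** *Let $d\ge1$ and let $\Gamma_0\subset\mathbb R^d$ be periodic. There are a positive combination $f$ of two Gaussians and a periodic $\Gamma$ of the same density as $\Gamma_0$ such that $P_f(\Gamma)>P_f(\Gamma_0)$.*

In particular, $\mathbb Z$, $\Lambda$, $E_8$ and the Leech lattice all fail to maximize polarization for some completely monotone kernel. Since $P_f$ is only superadditive in $f$, this does not rule out optimality for each single Gaussian. For unrestricted planar configurations, the ranges $\alpha<10$ and $2<s<40$ remain open.

To prove Theorem 1 we test the potential at the circumcentres of the Delaunay triangles. Bounding the areas of these triangles is a classical route to Kershner's covering theorem [7]. Paying for long-range interactions by local distortion is in the spirit of Theil's crystallization proof [10]. Here the first-order terms cancel exactly, by a permutation argument valid in every periodic triangulation.

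## 2. An inequality for Delaunay triangles

In Sections 2–5 we rescale so that the hexagonal lattice has covering radius 1. Put
$$A_0=\tfrac{3\sqrt3}4=1.29903\ldots,\qquad \omega=e^{2\pi i/3},\qquad H=1+(\omega-1)\mathbb Z[\omega].$$
The set $H$ is a triangular grid of side $\sqrt3$ and density $1/(2A_0)$, with a deep hole at $0$. The closed unit discs centred on $H$ cover the plane. The grid has $3$, $3$ and $6$ points of modulus $1$, $2$ and $\sqrt7$ respectively. All its other points have modulus at least $\sqrt{13}$.

Call $f$ *admissible* if
$$f(r)=e^{-a(r^2-1)}\ \text{ with }a\ge12.05,\qquad\text{or}\qquad f(r)=r^{-2a}\ \text{ with }a\ge20.$$
Then $f(1)=1$, $f(r)\le r^{-2a}$ for all $r>0$, and $f(r)\le r^{-40}$ for $r\ge1.69$. Write
$$M=\sum_{\lambda\in H}f(|\lambda|)=3+S_0.$$

Let $\Gamma$ be periodic, and fix a periodic Delaunay triangulation of it. No point of $\Gamma$ lies strictly inside a circumcircle, and each point is joined to its nearest neighbours. Global sums and counts of triangles, edges, corners and vertices are taken modulo the period lattice.

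For a triangle $T$ with area $|T|$, circumcentre $c_T$ and circumradius $R_T$, put
$$t_T=R_T^2-1,\qquad A_T=|T|/R_T^2.$$
Then $A_T\le A_0$, with equality only for equilateral $T$. Let $\tau=10^{-3}$. Call $T$ *small* if $t_T<-\tau$, *medium* if $|t_T|\le\tau$, and *large* if $t_T>\tau$. Define its deficit and excess by
$$(D_T,E_T)=\begin{cases}(A_0-|T|,\ 0)&\text{if $T$ is small},\\ (A_0-A_T,\ A_Tt_T)&\text{otherwise.}\end{cases}$$
In all cases,
$$D_T\ge0,\qquad |T|-A_0=E_T-D_T,\qquad A_0-D_T\le\min\{A_T,\ |T|/0.999\}.\tag{2}$$

The main step is the following quantitative statement.

**Proposition 5.** *If $f$ is admissible, $\Gamma$ is periodic and $P_f(\Gamma)\ge M$, then*
$$\sum_T(|T|-A_0)\le-\frac1{10}\sum_TD_T.$$

We assume these hypotheses until the proposition is proved in Section 5. Write $\mathcal D=\sum_TD_T$ and $\theta_0=7\pi/18$. For a triangle with angles $\theta_1,\theta_2,\theta_3$, let $\delta_T=\max_i|\theta_i-\pi/3|$.

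**Lemma 6.** *We have* (a) $\sum_{i=1}^3(\theta_i-\theta_0)_+\le\frac32D_T$ *and* (b) $\delta_T^2\le4D_T$.

*Proof.* Let $h(\theta)=\sin\theta\,(1+\cos\theta)$. This function increases to $h(\pi/3)=A_0$ and then decreases. Since $A_T=\sin\theta_1\,(\cos(\theta_2-\theta_3)+\cos\theta_1)$, every angle $\theta$ of $T$ satisfies
$$D_T\ge A_0-h(\theta).\tag{3}$$

On $[\theta_0,\pi]$ consider $\frac32(A_0-h(\theta))-(\theta-\theta_0)$. By differentiation, its minimum occurs either where $\cos\theta=(\sqrt{11/3}-1)/4$ or at $\theta=\pi$. The values there are $0.036\ldots$ and $0.028\ldots$. Hence
$$A_0-h(\theta)\ge\tfrac23(\theta-\theta_0)\qquad(\theta_0\le\theta\le\pi).\tag{4}$$
This proves (a) when at most one angle exceeds $\theta_0$. If two do, the third angle $\theta$ is less than $2\pi/9$, and the sum in (a) equals $2\pi/9-\theta$. Then (a) follows from (3) and the bound $h'>2/3$ on $[0,2\pi/9]$.

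For (b), put $x=\theta-\pi/3$. We check that $A_0-h(\theta)\ge x^2/4$. On $[0,\pi/6]$ we have $A_0-h>0.36>x^2/4$. On $[\pi/6,\pi/2]$ we have $h''\le-1$, so $A_0-h\ge x^2/2$. On $[\pi/2,\pi]$ we use (4) and $\frac23(x-\frac\pi{18})\ge x^2/4$, which holds at both endpoints and hence between them. ∎

Define
$$K(t,\xi)=\frac{f(\xi\sqrt{1+t})}{f(\sqrt{1+t})}.$$
Thus $K=e^{-a(1+t)(\xi^2-1)}$ in the Gaussian case, and $K=\xi^{-2a}$ in the Riesz case. If $\gamma\in\Gamma$ is not a vertex of $T$, put
$$k(\gamma,T)=K\big(t_T,\ |\gamma-c_T|/R_T\big),$$
and call $\gamma$ *near* $T$ if $|\gamma-c_T|<1.7$.

Call $\gamma$ *crowded* if another point of $\Gamma$ is at distance less than 1 from it. By comparing areas, a closed disc of radius at most $1.001$ contains at most 9 uncrowded points.

Let $N_T$ be the sum of $k(\gamma,T)$ over the non-vertices $\gamma$ that are near $T$ or crowded. Let $F_T$ be the sum over all other non-vertices. The inequality $U_f(\Gamma,c_T)\ge M$ becomes
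$$N_T+F_T-S_0\ \ge\ M\left(\frac1{f(R_T)}-1\right).\tag{5}$$

## 3. Near points and crowded points

**Lemma 7.** $\displaystyle\sum_{T\text{ not small}}|T|\,R_T^{-13}N_T\le30\,\mathcal D.$

*Proof.* By periodicity, we may sum over $\gamma$ modulo periods and over all triangles in the plane.

**Step 1: pointwise bounds.** Suppose $T$ is not small and $\gamma$ is not one of its vertices. Write $R=R_T$, $\varrho=|\gamma-c_T|$ and $\xi=\varrho/R\ge1$. Let $p=p_T(\gamma)=\varrho^2-R^2$ be the power of $\gamma$ with respect to the circumcircle. We claim that
$$R^{-13}k(\gamma,T)\le\begin{cases}\varrho^{-13}&\text{always},\\ \varrho^{-13}(1+p)^{-9/2}&\text{if $\gamma$ is near $T$.}\end{cases}\tag{6}$$

In the Gaussian case, $\xi^2=1+p/R^2$ gives
$$\xi^{13}k\le e^{6.5p/0.999-12p}\le e^{-4.5p}.$$
In the Riesz case,
$$\xi^{13}k\le\xi^{-27}=(1-p/\varrho^2)^{13.5}\le e^{-13.5p/\varrho^2},$$
which is at most $e^{-4.5p}$ if $\varrho<1.7$. This proves (6).

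Every $x\in T$ satisfies $|x-\gamma|\le2\varrho$. We will write $|T|=\int_Tdx$, use polar coordinates about $\gamma$, and apply
$$\int_0^\infty\max\{r/2,\varrho_0\}^{-13}\,r\,dr=\tfrac{26}{11}\varrho_0^{-11}.\tag{7}$$

**Step 2: crowded points that are not near.** By (6) and (7), each crowded $\gamma$ contributes at most $2\pi\cdot\frac{26}{11}\cdot1.7^{-11}<0.044$ through the triangles it is not near.

A crowded point is a vertex of a triangle $T$ having a side shorter than 1. For this triangle $|T|\le R_T$, so $\min\{|T|,A_T\}\le1$, and (2) gives $D_T>0.29$. There are therefore at most $3\mathcal D/0.29\le11\mathcal D$ crowded points. Their total contribution in this step is at most $0.5\,\mathcal D$.

**Step 3: near points.** A *corner* is a triangle $T_1$ together with one of its vertices $\gamma$. Let $\theta$ be its angle, let $T_2$ be the triangle across the opposite edge, and put $p_*=p_{T_2}(\gamma)$.

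Along a generic ray from $\gamma$, the powers $p_T(\gamma)$ of the successive triangles are nondecreasing. Indeed, for adjacent triangles $T,T'$, the function $p_{T'}-p_T$ is affine and vanishes on their common edge. By the Delaunay property it is nonnegative at the third vertex of $T$, hence on the whole half-plane containing $T$. A ray passing from $T$ to $T'$ starts in that half-plane.

Consequently every triangle after $T_1$ in the sector of the corner has $p\ge p_*$ and $\varrho^2\ge0.999(1+p_*)$. The point $\gamma$ can be near such a triangle only if $p_*<1.7^2-0.999<1.9$. Since $\frac{26}{11}\,0.999^{-11/2}<2.38$, formulas (6) and (7) bound the contribution of all near pairs by
$$2.38\sum_{\text{corners with }p_*<1.9}\theta\,(1+p_*)^{-10}.\tag{8}$$

**Step 4: estimating the sum in (8).** A triangle with $|T_1|\le\frac12$ has $D_{T_1}>0.79$, and its corners contribute at most $\pi\le4D_{T_1}$. All such triangles together contribute at most $4\mathcal D$.

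Now let $|T_1|>\frac12$. Let $\theta'$ be the angle of $T_2$ opposite the common edge, and put $\phi=(\theta+\theta')/2\le\pi/2$. If the edge has length $L$, the two circumcentres are $\frac L2(\cot\theta+\cot\theta')$ apart, and $\gamma$ has height $2|T_1|/L$ above the edge. Hence
$$p_*=2|T_1|(\cot\theta+\cot\theta')\ge4|T_1|\cot\phi\ge\pi-2\phi.\tag{9}$$
The function $(1+\pi-2\phi)^{-10}$ is increasing and convex in $\phi$. It is below $0.0051$ at $\theta_0$ and equals 1 at $\pi/2$. Therefore
$$(1+p_*)^{-10}\le0.0051+\tfrac9\pi(\phi-\theta_0)_+.$$
Since $\theta+\theta'\le\pi$, the corners of this kind opposite a given edge contribute at most
$$0.0161+\tfrac92\big[(\theta-\theta_0)_++(\theta'-\theta_0)_+\big].$$
By Lemma 6(a), the second term sums over all edges to at most $6.75\,\mathcal D$.

It remains to count the edges that occur. Suppose that $D_{T_1},D_{T_2}<0.03$. Then (3) gives $\theta,\theta'<69^\circ$, because $h(69^\circ)<1.269$. Also (2) gives $|T_1|>1.267$. By (9),
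$$p_*>4\cdot1.267\cot69^\circ>1.9.$$
Thus every edge that occurs borders a triangle with deficit at least $0.03$. There are at most $100\,\mathcal D$ such edges.

Altogether, the sum in the lemma is at most
$$\big[2.38\,(4+6.75+1.61)+0.5\big]\mathcal D\le30\,\mathcal D.\qquad∎$$

## 4. Far points

For an oriented edge $e$, let $T_e$ be the triangle on its left. For $\lambda\in H$ put
$$n_\lambda=3|\lambda|+8,\qquad B_\lambda=\max\{1.69,|\lambda|-1\}^{-40},\qquad C_\lambda=600\,(0.9|\lambda|)^{-40}\,\mathbf 1_{|\lambda|\ge2}.$$
We will use the bounds
$$\sum_\lambda B_\lambda<10^{-8},\qquad \sum_\lambda|\lambda|n_\lambda C_\lambda<10^{-5},\qquad \sum_\lambda|\lambda|^2n_\lambda^2\,(3600B_\lambda+100C_\lambda)<0.05.\tag{10}$$
They follow from these values:

- The twelve points with $|\lambda|\le\sqrt7$ have $B_\lambda<7.7\cdot10^{-10}$, and the sum of $|\lambda|^2n_\lambda^2$ over them is less than $13400$.
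- We have $C_\lambda<3.7\cdot10^{-8}$ for $|\lambda|=2$, and $C_\lambda<6\cdot10^{-13}$ for $|\lambda|=\sqrt7$.
- For $|\lambda|\ge\sqrt{13}$, both $B_\lambda$ and $C_\lambda$ are at most $3\cdot10^{-17}(\sqrt{13}/|\lambda|)^{40}$. For $r\ge\sqrt{13}$, the grid has at most $2r^2$ points of modulus at most $r$.

**Lemma 8.** *There are a constant $m\ge36$ and periodic functions $\ell$ and $Q\ge0$ on the oriented edges such that*
$$\sum_e\ell(e)=0,\qquad|\ell(e)|\le10^{-4},\qquad\sum_eQ(e)\le\mathcal D,$$
*and, whenever $T=T_e$ is medium,*
$$m\,t_T\le N_T+\ell(e)+Q(e).$$

*Proof.* **Step 1: kernel bounds.** Let $|t|\le\tau$. Then $K(t,\xi)\le\xi^{-40}$ for $\xi\ge1.69$. For $\xi\ge1.8$, all first and second partial derivatives of $K$ have modulus at most $600\,\xi^{-40}$.

For Riesz kernels this is immediate, the worst case being $40\cdot41\,\xi^{-42}$. For Gaussians write $K=e^{-v}$, where $v\ge12(\xi^2-1)$. This is at least $40\log\xi$ for $\xi\ge1.69$, and at least $45\log\xi$ for $\xi\ge1.8$. In the latter range, the first and second derivatives of $v$ lie in $[0,2v]$. Those of $K$ are therefore bounded by
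$$4v^2e^{-v}\le4(18/e)^2e^{-8v/9}\le176\,\xi^{-40}.$$

**Step 2: copying paths from $H$.** We use two kinds of operations on oriented edges. A *reversal* exchanges head and tail. A *turn* moves to the next edge with the same tail, in a specified direction, and so sweeps across one triangle. In any periodic triangulation, each operation permutes the oriented edges modulo periods.

For each $\lambda\in H$, fix a shortest grid path from $1$ to $\lambda$. It has at most $\lfloor\frac23|\lambda-1|\rfloor\le|\lambda|$ edges. Starting from the oriented edge $1\to\omega$, follow the path, using at most three turns and one reversal for each of its edges. The tail is then at $\lambda$. Append seven counterclockwise turns.

Apply the same sequence of operations to an arbitrary oriented edge $e$ of our triangulation, and call the final tail $\gamma_\lambda(e)$. List $T_e$ and the triangles swept by the turns, with repetitions. Let $Y_\lambda(e)$ be the sum of $\delta_T$ over this list.

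The list has at most $n_\lambda$ entries. Each entry has the form $T_{\Pi e}$, where the permutation $\Pi$ does not depend on $e$. Cauchy–Schwarz and Lemma 6(b) give
$$\sum_eY_\lambda(e)^2\le n_\lambda^2\sum_e\delta_{T_e}^2\le12\,n_\lambda^2\,\mathcal D.\tag{11}$$

Let $x(e)$ be the angle of $T_e$ at the tail of $e$, minus $\pi/3$. The angles of each triangle sum to $\pi$, so
$$\sum_ex(\Pi e)=0\qquad\text{for every permutation }\Pi.\tag{12}$$
A reversal followed by a clockwise turn moves $e$ to the next side of $T_e$. Hence every angle deviation of a listed triangle has the form $x(\Pi e)$, again with $\Pi$ independent of $e$.

**Step 3: positions in terms of angles.** Use the orientation-preserving similarity coordinates in which $c_{T_e}=0$ and the tail of $e$ is $1$. Put
$$\chi(x)=\log\frac{\sin(\pi/3+x)}{\sin(\pi/3)}.$$
If the angle of $T_e$ opposite $e$ is $\pi/3+x$, then the vector of $e$ is $(\omega-1)\exp(ix+\chi(x))$. By the law of sines, a turn multiplies the current edge vector by
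$$\exp\big(\pm[\,i\pi/3+ix_1+\chi(x_2)-\chi(x_3)\,]\big),$$
where $x_1,x_2,x_3$ are the angle deviations of the swept triangle.

Thus each edge encountered has vector $z^0\exp Z$. Here $z^0$ is the corresponding edge vector of $H$, and $Z$ is a sum of deviation terms, at most one for each entry of the list. The position of $\gamma_\lambda(e)$ is $1$ plus a sum of at most $|\lambda|$ such vectors.

In this formula, replace every deviation $x$ by $ux$, where $0\le u\le1$, and call the result $\zeta_\lambda(u)$. Then $\zeta_\lambda(0)=\lambda$, and $\zeta_\lambda(1)$ is the position of $\gamma_\lambda(e)$. Define
$$L_\lambda(e)=\frac{d}{du}|\zeta_\lambda(u)|\,\Big|_{u=0}.$$
This is a linear combination of numbers $x(\Pi e)$, with coefficients independent of $e$. Also $|Z'(0)|\le2Y_\lambda$, since $\chi'(0)=1/\sqrt3$. Using (12), we obtain
$$\sum_eL_\lambda(e)=0,\qquad|L_\lambda(e)|\le4|\lambda|Y_\lambda(e).\tag{13}$$

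Call $\lambda$ *regular* for $e$ if $|\lambda|Y_\lambda(e)\le1/20$. For $|x|\le1/20$ we have $|\chi'|\le0.65$ and $|\chi''|\le1.5$. So for regular $\lambda$ and $0\le u\le1$,
$$|Z|,\,|Z'|\le2Y_\lambda\le0.1,\qquad|Z''|\le3Y_\lambda^2.$$
It follows that
$$|\zeta_\lambda'|\le4|\lambda|Y_\lambda,\qquad|\zeta_\lambda''|\le14|\lambda|Y_\lambda^2,\qquad|\zeta_\lambda-\lambda|\le0.2.\tag{14}$$

*If $\lambda$ is regular, then $\gamma_\lambda(e)$ is the only point of $\Gamma$ in the closed unit disc about $\lambda$ in these coordinates.* Indeed, the last seven turns sweep an angle greater than $2\pi$, so they visit every edge at $\gamma_\lambda(e)$. Each of these edges has length at least $\sqrt3\exp(-0.1)>1.5$, and one of them leads to a nearest neighbour. By (14), every point of the disc is within $1.2$ of $\gamma_\lambda(e)$.

**Step 4: expansion.** Let $T=T_e$ be medium, and put $t=t_T$. Each point counted in $F_T$ is uncrowded, has normalized modulus greater than $1.69$, and lies in the closed unit disc about some $\lambda\in H$.

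A regular $\lambda$ with $|\lambda|=1$ accounts for no such point, by (14). An irregular $\lambda$ accounts for at most nine, and they contribute at most $9B_\lambda\le3600B_\lambda|\lambda|^2Y_\lambda^2$. Therefore
$$F_T\le\sum_{\substack{\lambda\text{ regular}\\|\lambda|\ge2}}K(t,|\zeta_\lambda(1)|)+3600\sum_\lambda B_\lambda|\lambda|^2Y_\lambda^2.\tag{15}$$

We claim that for every $\lambda$ with $|\lambda|\ge2$,
$$\begin{aligned}\mathbf 1_{\lambda\text{ regular}}\,K(t,|\zeta_\lambda(1)|)\le{}& f(|\lambda|)+K_t(0,|\lambda|)\,t+K_\xi(0,|\lambda|)\,L_\lambda\\&+C_\lambda\big(t^2+100|\lambda|^2Y_\lambda^2\big).\end{aligned}\tag{16}$$

Suppose $\lambda$ is regular, and put $\xi(u)=|\zeta_\lambda(u)|$. By (14), $\xi\ge0.9|\lambda|$, $|\xi'|\le4|\lambda|Y_\lambda$, and
$$|\xi''|\le|\zeta_\lambda''|+|\zeta_\lambda'|^2/\xi\le16|\lambda|^2Y_\lambda^2.$$
By Step 1, the second derivative of $u\mapsto K(ut,\xi(u))$ has modulus at most
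$$C_\lambda\big[(|t|+|\xi'|)^2+|\xi''|\big]\le2C_\lambda\big(t^2+24|\lambda|^2Y_\lambda^2\big).$$
Taylor's formula gives (16).

Suppose $\lambda$ is irregular, so that $|\lambda|Y_\lambda>1/20$. The two linear terms have total modulus at most
$$C_\lambda(\tau+4|\lambda|Y_\lambda)\le100C_\lambda|\lambda|^2Y_\lambda^2.$$
The right side of (16) is then nonnegative, as required.

Now define, for every oriented edge $e$,
$$\ell(e)=\sum_{|\lambda|\ge2}K_\xi(0,|\lambda|)L_\lambda(e),\qquad Q(e)=\sum_\lambda(3600B_\lambda+100C_\lambda)\,|\lambda|^2Y_\lambda(e)^2.$$
The three stated properties of $\ell$ and $Q$ follow from (10), (11), (13) and the trivial bound $Y_\lambda\le2\pi n_\lambda/3$.

Put $m_0=-\sum_{|\lambda|\ge2}K_t(0,|\lambda|)\ge0$. Since $\sum C_\lambda<1$, (15) and (16) give
$$F_T\le S_0-m_0t+t^2+\ell(e)+Q(e).$$
On the other hand, (5) and Bernoulli's inequality give
$$N_T+F_T-S_0\ge M\big((1+2t+t^2)^{a/2}-1\big)\ge Mat+t^2.$$
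The lemma follows with $m=Ma+m_0\ge36$. ∎

## 5. Proofs of Proposition 5, Theorem 1 and Corollary 2

**Proof of Proposition 5.** We first show that whenever $T=T_e$ is not small,
$$t_T\le\frac{R_T^{-11}N_T}{35}+\frac{\ell(e)}m+\frac{Q(e)}{36}.\tag{17}$$
For medium $T$ this follows from Lemma 8, because $R_T^{11}<36/35$.

Let $T$ be large. Cover the plane by the unit discs centred on $c_T+H$. This gives $f(R_T)F_T\le9\sum B_\lambda<10^{-7}$. Since $1/f(R_T)\ge1.012$, we get $F_T\le10^{-5}(1/f(R_T)-1)$. By (5) and the inequality of arithmetic and geometric means,
$$N_T\ge(3-10^{-5})(R_T^{24}-1)=(3-10^{-5})\,t_T\sum_{j=0}^{11}R_T^{2j}\ge35.9\,t_TR_T^{11}.$$
Also $|\ell(e)|/m\le t_T/360$. These two bounds imply (17).

Multiply (17) by $A_T=A_0-D_T$. We obtain
$$E_T\le\frac{|T|R_T^{-13}N_T}{35}\,\mathbf 1_{T\text{ not small}}+\frac{A_0}m\ell(e)+\frac{A_0}{36}Q(e)+\frac{D_T}{360}.$$
This inequality also holds for small $T$, because then $E_T=0$ and $D_T\ge A_0\tau$.

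Sum over all oriented edges and divide by three. The terms containing $\ell$ cancel, and Lemmas 7 and 8 give
$$\sum_TE_T\le\left(\frac{30}{35}+\frac{A_0}{108}+\frac1{360}\right)\mathcal D\le0.9\,\mathcal D.$$
The proposition follows from (2). ∎

**Proof of Theorem 1.** Dilate by $\sqrt{2A_0}$. The density bound becomes $\rho_0=1/(2A_0)$, and the kernel becomes a constant multiple of an admissible $f$. In the Gaussian case, $a=\pi\alpha/(2A_0)>12.09$. By Baernstein's theorem, $P_f(H)=M$.

*Periodic configurations.* Suppose that $\Gamma$ is periodic, has density at most $\rho_0$, and satisfies $P_f(\Gamma)\ge M$. Counting angles shows that there are twice as many triangles as vertices. The mean triangle area is therefore at least $A_0$. Proposition 5 forces it to equal $A_0$, and forces every $D_T$ to vanish. All triangles are then equilateral, so $\Gamma$ is congruent to $H$.

*General configurations.* Suppose that $\Gamma$ has upper density at most $\rho_0$ and that $P_f(\Gamma)\ge M+2\varepsilon$ for some $\varepsilon>0$. Let $L\to\infty$. Averaging over centres in $B_L$ produces a half-open square $W$ of side $\sqrt L$, centred in $B_L$, that contains at most $(\rho_0+o(1))L$ points of $\Gamma$.

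Let $z\in W$ have distance at least $L^{1/4}$ from $\partial W$. The points outside $W$ contribute to the potential at $z$ at most
$$O(L^2)\,L^{-10}+\sum_{|\gamma|>4L}(|\gamma|/2)^{-40}=o(1).$$
Add $O(L^{3/4})$ points to $\Gamma\cap W$, so that every point of the remaining boundary layer has at least $M+\varepsilon$ added points within distance 1. Repeat the resulting square periodically. For large $L$, this gives a periodic $\Gamma'$ of density at most $\rho_0+o(1)$ with $P_f(\Gamma')\ge M+\varepsilon$.

Fix $\kappa>1$ so close to 1 that $f(\cdot/\kappa)$ is still a multiple of an admissible kernel and $\sum_{\lambda\in H}f(|\lambda|/\kappa)<M+\varepsilon$. For large $L$, the configuration $\kappa\Gamma'$ has density less than $\rho_0$ and beats $H$ for the kernel $f(\cdot/\kappa)$. This contradicts the periodic case. ∎

**Proof of Corollary 2.** Let $f(r)=r^{-s}$. The lattice $\Lambda$ and its two cosets of deep holes together form a rotated copy of $\Lambda/\sqrt3$. Hence the claimed value is $P_f(\Lambda)$.

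Take any $N$ points in the unit square. With an arbitrarily small loss in the minimum, we may assume that they are distinct interior points. Extend them $\mathbb Z^2$-periodically, which only increases the potential, and dilate by $\sqrt N$. Theorem 1 gives $\sigma_{s,2}\le P_f(\Lambda)$.

Conversely, take the $(1+o(1))\varepsilon^{-2}$ points of $\varepsilon\Lambda$ in the square. At distance at least $b\varepsilon$ from the boundary, their potential is at least $\varepsilon^{-s}(P_f(\Lambda)-O(b^{2-s}))$. Adding $O_b(1/\varepsilon)$ points secures the same bound in the boundary layer. Let $\varepsilon\to0$ and then $b\to\infty$. ∎

## 6. Stackings: proof of Theorem 3

As in [8] and [2], we decompose the sum into rows and use Jacobi's triple product. The next lemma lets us treat all row shifts at once.

**Lemma 9.** *Let $0<q<1$, $0<b<\frac12$ and $\Phi(\theta)=\sum_{l\in\mathbb Z}q^{(l+b)^2}\cos l\theta$. Then $\Phi(\pi)\le\Phi(\theta)\le\Phi(0)$. The first inequality is strict unless $\theta\equiv\pi\pmod{2\pi}$.*

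*Proof.* The upper bound is clear. For the lower bound we may assume $0\le\theta\le\pi$. The triple product gives
$$\sum_lq^{(l+b)^2}e^{il\theta}=C\prod_{j\ge1}\big(1+r_je^{(-1)^ji\theta}\big),$$
where $C>0$, $r_{2n-1}=q^{2n-1-2b}$ and $r_{2n}=q^{2n-1+2b}$. Note that $1>r_1>r_2>\cdots$.

The angles $\phi_j=\arg(1+r_je^{i\theta})$ lie in $[0,\pi/2)$ and are nonincreasing in $j$. The argument of the product is their alternating sum, so its modulus is at most $\phi_1$. Taking real parts,
$$\Phi(\theta)\ge C(1+r_1\cos\theta)\prod_{j\ge2}|1+r_je^{i\theta}|\ge C\prod_{j\ge1}(1-r_j)=\Phi(\pi).$$
The second inequality is strict for $\theta\ne\pi$. ∎

Let $\Gamma$ be a stacking. Put $b=\frac12-\frac1{8y^2}$ and consider the test points
$$z_j=y^{-1/2}\big(x_j+\tfrac12,\ (j+b)y\big),$$
which do not depend on $\alpha$. By Poisson summation,
$$\sum_ke^{-\pi\alpha(k+x)^2/y}=\sum_{n\in\mathbb Z}c_n\cos2\pi nx,\qquad\text{with all }c_n>0.$$
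With $q=e^{-\pi\alpha y}$, it follows that
$$U_{g_\alpha}(\Gamma,z_j)=\sum_n(-1)^nc_n\sum_lq^{(l+b)^2}\cos2\pi n(x_j-x_{j-l}).$$

Choose a subsequence $J\to\infty$ along which $\frac1J\sum_{j=1}^Je^{2\pi in(x_j-x_{j-l})}$ converges for all $n$ and $l$. For fixed $n$, the limit is a positive definite sequence in $l$. By Herglotz's theorem it equals $\int e^{il\theta}d\nu_n(\theta)$ for a probability measure $\nu_n$ on the circle. Lemma 9 now gives
$$\lim_J\frac1J\sum_{j=1}^JU_{g_\alpha}(\Gamma,z_j)=\sum_n(-1)^nc_n\int\Phi\,d\nu_n\le\Phi(0)\sum_{n\text{ even}}c_n-\Phi(\pi)\sum_{n\text{ odd}}c_n.$$
The right side is the value obtained for $x_l=l/2$, namely $V_\alpha(y)$. By (1), it is at most $P_{g_\alpha}(\Lambda)$.

The potentials $U_{g_\alpha}(\Gamma,z_j)$ are bounded by $C(1+1/\alpha)e^{-c\alpha}$, where $C,c>0$ depend only on $y$. This bound is $\mu$-integrable by the definition of a Gaussian mixture. Dominated convergence and Baernstein's theorem give
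$$P_f(\Gamma)\le\int V_\alpha(y)\,d\mu(\alpha)\le\int P_{g_\alpha}(\Lambda)\,d\mu(\alpha)=P_f(\Lambda).$$

Equality forces $y=\sqrt3/2$ and forces $\nu_1$ to be the point mass at $\pi$. The unimodular sequence $e^{2\pi i(x_j-x_{j-1})}$ then has mean $-1$. If $\Gamma$ is periodic, so is this sequence, and it is therefore identically $-1$. Thus $\Gamma$ is congruent to $\Lambda$. ∎

## 7. No universal maximizer: proof of Theorem 4

We collapse slabs onto their middle hyperplanes. This saves points without lowering the potential of a wide Gaussian inside the slabs. A narrow Gaussian then takes care of the rest of space.

The statement is invariant under similarities. We may therefore assume that the first coordinates of the vectors in a period lattice $\mathcal L$ of $\Gamma_0$ form exactly the set $10\mathbb Z$. Let $\rho$ be the density and $r_0$ the covering radius of $\Gamma_0$. Put
$$G(r)=\pi^{-d/2}e^{-r^2},\qquad S_w=\{z:\operatorname{dist}(z_1,10\mathbb Z)<w\}.$$

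Let $\nu$ be Lebesgue measure outside $S_{1/2}$, plus $0.98$ times $(d-1)$-dimensional measure on the hyperplanes $z_1\in10\mathbb Z$. It is $\mathcal L$-periodic and has mean density $0.998$. We claim that
$$\int G(|z-x|)\,d\nu(x)\ge1\qquad\text{for }z\in S_{0.6}.\tag{18}$$
The left side equals $1+\pi^{-1/2}\sum_j\Delta(z_1-10j)$, where
$$\Delta(x)=0.98\,e^{-x^2}-\int_{-1/2}^{1/2}e^{-(x-u)^2}du.$$
For $|x|\le0.6$, the bound $\cosh(2xu)\le e^{2x^2u^2}$ gives
$$\int_{-1/2}^{1/2}e^{-(x-u)^2}du\le e^{-x^2}\int_{-1/2}^{1/2}e^{-0.28u^2}du<0.978\,e^{-x^2}.$$
Hence $\Delta(x)>10^{-3}$ in this range. The other slabs subtract at most $2\sum_{j\ge1}e^{-(10j-1.1)^2}<10^{-30}$. This proves (18).

The set $\Gamma_0/n$ is $\mathcal L$-periodic and has density $\rho_n=\rho n^d$. Delete its points in $S_{1/2}$. Insert points $\mathcal L$-periodically near the middle hyperplanes, so that the resulting configurations $\Gamma_n$ satisfy
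$$\rho_n^{-1}\sum_{\gamma\in\Gamma_n}\delta_\gamma\to\nu\qquad\text{weakly on }\mathbb R^d/\mathcal L.$$
Let $\Gamma_n'=\kappa_n\Gamma_0/n$ be the dilate of $\Gamma_0$ with the same density as $\Gamma_n$. Then $\kappa_n\to0.998^{-1/d}>1$.

The functions $\rho_n^{-1}U_G(\Gamma_n,\cdot)$ converge uniformly to the left side of (18). The functions $\rho_n^{-1}U_G(\Gamma_n',\cdot)$ are Riemann sums and converge uniformly to $0.998$. Fix $n$ so large that $\kappa_n>1$, $r_0/n<0.1$, and
$$U_G(\Gamma_n,\cdot)\ge0.9995\,\rho_n\ \text{ on }S_{0.6},\qquad U_G(\Gamma_n',\cdot)\le0.9985\,\rho_n\ \text{ everywhere}.$$
For $\beta>0$, define
$$f(r)=G(r)+\rho_n\,e^{-\beta\left(r^2-(r_0/n)^2\right)}.$$

Every $z\notin S_{0.6}$ is within $r_0/n$ of an undeleted point of $\Gamma_0/n$. That point alone contributes at least $\rho_n$ to $U_f(\Gamma_n,z)$. Hence $P_f(\Gamma_n)\ge0.9995\,\rho_n$ for every $\beta$.

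A deep hole of $\Gamma_n'$ has distance $\kappa_nr_0/n>r_0/n$ from $\Gamma_n'$. At that point, the potential of the second Gaussian tends to zero as $\beta\to\infty$. Hence $P_f(\Gamma_n')\le0.999\,\rho_n$ for large $\beta$. Dilating both configurations and the kernel by $n/\kappa_n$ proves the theorem. ∎
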